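\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde\partial}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{Crossing of thin self-gravitating shells without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider any number of time-like and light-like thin shells meeting along a
space-like surface of codimension two. No symmetry is assumed. For analytic
data we prove that the spacetime can be continued locally through the crossing,
with prescribed outgoing shells, if and only if momentum is conserved at each
point of the surface. The continuation is unique. In general the crossing emits
two impulsive gravitational waves, and a simple exact formula is found for
their amplitudes.
\end{abstract}

\section{Introduction.}

There are few kinds of matter whose own gravitational field can be treated
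exactly in General Relativity. A thin shell is one of them, because on the
shell the Einstein equations reduce to junction conditions. These were found by
Israel \cite{I} and extended to light-like shells by Barrab\`es and Israel
\cite{BI}. As soon as a model contains two shells, one has to say what happens
when they meet. This question arises for vacuum bubbles \cite{HMS}, for brane
worlds \cite{KOST} and in the collapse of dust \cite{Sm}.

The answer is well understood for spherical, plane and hyperbolic symmetry.
Dray and 't~Hooft \cite{DH} and Redmount \cite{Re} related the four metrics
around the crossing of two light-like shells. Massive shells were studied in
\cite{NOS,IN}. Neronov \cite{N}, Langlois, Maeda and Wands \cite{LMW}, and
Berezin and Smirnov \cite{BS} obtained the conservation law for any number of
shells. With these symmetries the conservation law settles the problem, since
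the Birkhoff theorem supplies the metric between the outgoing shells.

Without symmetry that metric contains gravitational radiation, and it has to be
found together with the motion of the shells. Some necessary conditions are
known. Barrab\`es, Israel and Poisson \cite{BIP} generalized the
Dray--'t~Hooft--Redmount relation, and Gravanis and Willison \cite{GW} derived
the conservation of energy and momentum at an intersection of non-null
hypersurfaces. Existence and uniqueness were proved by Luk and Rodnianski for
colliding impulsive waves and light-like dust shells \cite{LR1,LR2}. In their
problem the shells lie on coordinate surfaces of a double-null foliation.
Time-like shells, in contrast, enter the future of the crossing as free
boundaries. We know of no published existence theorem for such crossings
without symmetry.

In this paper we prove one for analytic data. It holds in every dimension
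$D\ge4$ and for any number of shells, which may consist of dust, fluid, vacuum
walls or null dust. The shells may pass through each other, merge or split, and
the fields need not be weak. We show that the conservation law is sufficient as
well as necessary, and that the outgoing data determine the future uniquely
(Section~\ref{sec:suff}). We also find that the usual picture of smooth regions
separated only by matter is in general impossible. Two impulsive gravitational
waves must be added, with the amplitudes (\ref{waves}). The results are local
and use analyticity, so for purely light-like shells they do not replace the
low-regularity theorems of \cite{LR1,LR2}.

We use the signature $(-,+,\dots,+)$ and put $c=1$, $\kappa=8\pi G$.

\section{Crossing shells without symmetry.}

\subsection{The conservation law and the problem of continuation.}
\label{sec:law}

Two methods have been used in the symmetric case. In \cite{LMW} one composes
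Lorentz boosts between neighbouring regions. In \cite{N,BS} one composes
changes of double-null coordinates. Both assume that the metric is continuous
at the crossing, so that there is no conical singularity, and both go once
around the crossing. We keep this assumption and apply the round trip to the
first derivatives of the metric.

We work near the origin of coordinates $x^\mu=(t,x,y^i)$, and the crossing
surface is $C=\{t=x=0\}$. Finitely many analytic half-hypersurfaces have $C$ as
their edge, and no two leave $C$ in the same direction. We call them
\emph{interfaces}. They cut the neighbourhood into \emph{sectors}. A function
is \emph{piecewise analytic} if in each sector it agrees with a function
analytic in a full neighbourhood of the origin. The metric is continuous and
piecewise analytic, and $C$ is space-like. Changes of coordinates are
\emph{admissible} if they are $C^1$ and piecewise analytic; they may add
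interfaces. We normalize $g_{\mu\nu}(0)=\mathrm{diag}(-1,1,\dots,1)$. The words
left and right refer to the $x$ axis.

The Ricci tensor has the standard decomposition
\begin{equation}\label{ricci}
R_{\mu\nu}=-\tfrac12g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}
+\nabla_{(\mu}H_{\nu)}+Q_{\mu\nu}(g,\p g),\qquad
H^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}=-\Box x^\mu ,
\end{equation}
where $Q$ is quadratic in $\p g$, and $H$ is differentiated as a vector field.
Let an interface be given by $w=0$ and put $\ell=dw$. We write $[f]$ for the
value on the side $w>0$ minus the value on the other side, and
$\langle f\rangle$ for their mean. Since $g$ is continuous,
\[
[\p_\alpha g_{\mu\nu}]=\ell_\alpha\gamma_{\mu\nu},\qquad
Z_\nu:=[H_\nu]=\ell^\mu\bar\gamma_{\mu\nu},\qquad
\bar\gamma_{\mu\nu}:=\gamma_{\mu\nu}-\tfrac12g_{\mu\nu}\gamma^\alpha_\alpha .
\]
By (\ref{ricci}) the Einstein tensor contains the term $\G_{\mu\nu}\delta(w)$,
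where
\begin{equation}\label{G}
\G_{\mu\nu}=-\tfrac12(\ell\cdot\ell)\bar\gamma_{\mu\nu}
+\ell_{(\mu}Z_{\nu)}-\tfrac12g_{\mu\nu}\,\ell\cdot Z,\qquad
\G_{\mu\nu}\ell^\nu=0 .
\end{equation}
Apart from the tensor transformation, an admissible change of coordinates adds
to $\gamma_{\mu\nu}$ a term $\ell_{(\mu}a_{\nu)}$. This term drops out of
(\ref{G}), so $\G$ is a tensor.

We call the metric a \emph{solution} if two conditions hold. First,
$G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ in each sector, with a constant $\Lambda$
that may depend on the sector. Second, each interface is a shell or is idle.
A \emph{shell} is everywhere time-like or everywhere light-like, and its
surface stress is $S=\G/\kappa$. On a time-like shell we take $\ell$ to be the
unit normal $n$ pointing to the right. An \emph{idle} interface is non-null and
has $\G=0$ and $[\Lambda]=0$; such interfaces only reflect the choice of
coordinates.

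At a point of $C$ choose an orthonormal frame $e_0,e_1$ normal to $C$, pointing
to the future and to the right, and put $l_\pm=e_0\pm e_1$. The momentum of a
shell per unit area of $C$ is
\begin{equation}\label{P}
P_\nu=-\frac{\G_{\mu\nu}e_0^\mu}{\kappa\,|\ell(e_1)|}.
\end{equation}
It does not depend on the choice of $w$. A time-like shell of rapidity $\theta$
has
\[
m=e_0\cosh\theta+e_1\sinh\theta,\qquad n=e_0\sinh\theta+e_1\cosh\theta,\qquad
P_\nu=-S_{\mu\nu}m^\mu ,
\]
where $m$ is its unit tangent orthogonal to $C$.

Now define in each sector
\[
B_{\alpha\mu\nu}=\p_\alpha g_{\mu\nu}
-\tfrac12g_{\mu\nu}g^{\rho\sigma}\p_\alpha g_{\rho\sigma},\qquad
\Pi_{\mu\alpha\nu}=\tfrac12\left(B_{\mu\alpha\nu}-B_{\alpha\mu\nu}
+g_{\alpha\nu}H_\mu-g_{\mu\nu}H_\alpha\right).
\]
This is a superpotential of the usual kind: it is antisymmetric in
$\mu,\alpha$, and (\ref{G}) reads
$\G_{\mu\nu}=\ell^\alpha[\Pi_{\mu\alpha\nu}]$. At $C$ the vector $\ell^\alpha$
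is a combination of $e_0$ and $e_1$. Hence
$\Pi_{\mu\alpha\nu}e_0^\mu e_1^\alpha$ jumps by $-\kappa P_\nu$ when a shell is
crossed from left to right, and it does not jump at an idle interface. We can
go from the left of $C$ to its right through the past or through the future.
The total jump is the same, so
\begin{equation}\label{law}
\sum_{\rm in}P_\nu=\sum_{\rm out}P_\nu\qquad\mbox{at every point of }C .
\end{equation}
For time-like shells this is the law of \cite{GW}, and with symmetry it is the
law of \cite{LMW}. It will be important that the derivation did not use the
field equations inside the sectors.

We can now pose the problem. Let $N_\pm$ be the light-like hypersurfaces that
leave $C$ to the future along $l_\pm$. The region between them is the
\emph{future wedge}. An \emph{incoming configuration} is a solution given
outside the future wedge. Its metrics in the sectors adjacent to $N_-$ and
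$N_+$ are denoted by $g_L$ and $g_R$. The \emph{outgoing data} are analytic on
$C$ and consist of
\begin{itemize}
\item the tangent planes $dx=c_j(y)\,dt$ of $q\ge0$ time-like shells
$\Sigma_1,\dots,\Sigma_q$, with $-1<c_1(0)<\dots<c_q(0)<1$, and the state of
their matter on $C$;
\item the densities on $C$ of null dust moving along $N_-$ and $N_+$, which may
be zero;
\item the constants $\Lambda_0,\dots,\Lambda_q$ in the $q+1$ future sectors.
\end{itemize}
These data are supplied by the microphysics of the collision. A
\emph{continuation} is a solution in a full neighbourhood of the origin which
agrees with the incoming configuration up to an admissible change of
coordinates, and whose interfaces in the closed future wedge are
$N_-,\Sigma_1,\dots,\Sigma_q,N_+$, with the given matter and data. We shall
show that (\ref{law}) is the only obstruction to its existence.

\subsection{Equations for light-like shells.}
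\label{sec:null}

We need the Bianchi identity on an interface \cite{MS}. In coordinates
$(w,z^a)$ it reads
\begin{equation}\label{bianchi}
[G_{\mu\nu}]\ell^\mu+{\rm Div}_\nu\G=0,\qquad
{\rm Div}_\nu\G:=\frac{\p_a(\sqrt{-g}\,\G^a_\nu)}{\sqrt{-g}}
-\tfrac12\G^{\alpha\beta}\langle\p_\nu g_{\alpha\beta}\rangle .
\end{equation}
It holds whether or not the metric is a solution. To see this, write the two
metrics as $g_-$ and $g_-+wk$, and consider the smooth metric
$g_-+\e f(w/\e)k$. Here $f(s)=0$ for $s\le-1$ and $f(s)=s$ for $s\ge1$. In the
layer $|w|<\e$ its first derivatives are $\p g_-+f'\ell\gamma+O(\e)$, and its
Einstein tensor is $\e^{-1}f''\G+O(1)$. Let $\e\to0$ in the identity
\[
\p_\mu(\sqrt{-g}\,G^\mu_\nu)=\tfrac12\sqrt{-g}\,G^{\alpha\beta}\p_\nu
g_{\alpha\beta}.
\]
Since $\int f''=1$, $\int f'f''=\frac12$ and $\G^w_\nu=0$, the coefficient of
$\delta(w)$ gives (\ref{bianchi}).

Let $N$ be $N_-$ or $N_+$. We choose $w$ to be an analytic solution of the
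eikonal equation of the outer metric, positive in the future wedge. Null dust
has $\G_{\mu\nu}=\kappa\varrho\,\ell_\mu\ell_\nu$, so that $P=-\varrho\ell$.
Taking the trace of (\ref{G}) we get $\ell\cdot Z=0$, and we conclude that this
form of $\G$ is equivalent to
\begin{equation}\label{Znull}
Z=\kappa\varrho\,\ell .
\end{equation}
On the outer side $\ell^\alpha\ell^\beta\p_\nu g_{\alpha\beta}=-\p_\nu
g^{ww}=0$. Therefore, for an arbitrary jump $\gamma$,
\begin{equation}\label{divdust}
{\rm Div}_\nu(\varrho\,\ell\otimes\ell)
=\ell_\nu\left(\frac{\p_a(\sqrt{-g}\,\varrho\ell^a)}{\sqrt{-g}}
-\tfrac14\varrho\,\ell\cdot Z\right).
\end{equation}
For a solution, (\ref{bianchi})--(\ref{divdust}) give
\begin{equation}\label{rho}
\kappa\,\p_a(\sqrt{-g}\,\varrho\ell^a)=\sqrt{-g}\,[\Lambda].
\end{equation}
This is an ordinary differential equation along the generators, and it contains
only the outer metric. Thus $\varrho$ is known on $N_\pm$ before the
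continuation is constructed.

We now adapt the coordinates of the incoming configuration so that
\begin{equation}\label{outer}
H=-\kappa\varrho\,\ell\qquad\mbox{on the outer side of }N_\pm .
\end{equation}
Extend the vector $\kappa\varrho\ell^\alpha$ analytically off $N_-$ to a field
$a^\alpha$. Solve $\Box_{g_L}\tilde x^\mu=a^\alpha\p_\alpha\tilde x^\mu$ by the
Cauchy--Kovalevskaya theorem, with $\tilde x^\mu=x^\mu$ and
$d\tilde x^\mu=dx^\mu$ at $t=0$. The coordinates $\tilde x$ satisfy
(\ref{outer}) on $N_-$.

To join them to the old coordinates, choose three space-like half-hyperplanes
$w_r(t,x)=0$ inside the sector adjacent to $N_-$. The squares of three pairwise
independent linear forms in $t,x$ span all quadratic forms. Since
$\tilde x-x$ vanishes to second order on $C$, we have
$\tilde x-x=\sum_{r=1}^3b_rw_r^2$ with analytic $b_r$. Switch on the $r$-th term
when the $r$-th half-hyperplane is crossed on the way to $N_-$. This change is
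admissible, adds only idle interfaces, and leaves the data on $C$ unchanged. We
do the same near $N_+$ and assume (\ref{outer}) from now on.

\subsection{Equations for time-like shells.}
\label{sec:time}

Let a shell be the graph $x=\varphi(t,y)$, with induced metric $h_{ab}$ and
extrinsic curvature $K_{ab}=\nabla_an_b$. If $\G=\kappa S$, the Gauss--Codazzi
equations give the identity \cite{I}
\begin{equation}\label{GC}
[G_{\mu\nu}]n^\mu=\kappa\left(S^{ab}\langle K_{ab}\rangle\,n_\nu
-S^a{}_{\nu|a}\right),
\end{equation}
where the bar denotes the covariant derivative of $h$.

We make the following assumption on the matter of each outgoing shell. Its
state is a finite set $\psi$ of fields on the shell, and $S^{ab}(h,\psi)$ is
analytic. The fields obey covariant equations which imply $S^{ab}{}_{|a}=0$ and
have the form
\begin{equation}\label{matter}
\p_t\psi=A_1(h,\psi)\,\p_y\psi+A_2(h,\psi)\,\p h+A_3(h,\psi)
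\end{equation}
with analytic coefficients. Finally, $S^{tt}\ne0$ on $C$.

A vacuum wall, $S^{ab}=-\sigma h^{ab}$ with constant $\sigma\ne0$, satisfies
this assumption with no fields at all. So does a perfect fluid,
$S^{ab}=(\sigma+p)v^av^b+ph^{ab}$, with analytic $p(\sigma)$, $\sigma>0$,
$\sigma+p>0$ and $p'\le1$. This includes dust. Indeed,
$S^{tt}\ge\sigma|h^{tt}|>0$, and the determinant of the coefficients of $\p_t$
in the Euler equations is a nonzero multiple of
\[
(v^t)^{D-3}\left((v^t)^2-p'\,(h^{tt}+(v^t)^2)\right).
\]
It does not vanish because $0\le h^{tt}+(v^t)^2<(v^t)^2$.

The normal part of (\ref{GC}) is the equation of motion
$\kappa S^{ab}\langle K_{ab}\rangle=-[\Lambda]$. The only second derivatives in
$K_{ab}$ are $-n_x\p_a\p_b\varphi$. So the equation of motion has the form
\begin{equation}\label{motion}
\p_t^2\varphi=-\frac{2S^{ti}\p_t\p_i\varphi+S^{ik}\p_i\p_k\varphi}{S^{tt}}
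+A_4(g,\langle\p g\rangle,\p\varphi,\psi)
\end{equation}
with analytic $A_4$.

These equations also show that there are many incoming configurations. Take any
analytic vacuum metric, any analytic space-like $C$, and analytic data for a
shell on $C$. The junction condition expresses $\langle K\rangle$ through $S$
and the extrinsic curvature on the known side. Then (\ref{matter}) and
(\ref{motion}) form a Cauchy--Kovalevskaya system, which we solve to the past.
By (\ref{GC}) the Cauchy data on the other side of the shell satisfy the vacuum
constraints, so they determine an analytic vacuum metric there. Further shells
are added in the same way, working outwards.

In the future wedge this procedure fails, because the metric has to match on
both $N_-$ and $N_+$. We therefore look for all the unknowns at once, in
harmonic coordinates. Let $g_j$, $0\le j\le q$, be the metric in the $j$-th
future sector, counted from the left. The \emph{reduced problem} consists of
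\begin{align}
&g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}
=2Q_{\mu\nu}-\frac{4\Lambda_j}{D-2}\,g_{\mu\nu}\qquad\mbox{for }g=g_j,
\label{R1}\\
&[g]=0,\qquad\bar\gamma_{\mu\nu}=-2\kappa S_{\mu\nu}\qquad\mbox{on }\Sigma_j,
\label{R2}\\
&g_0=g_L\ \mbox{ on }N_-,\qquad g_q=g_R\ \mbox{ on }N_+,\label{R3}
\end{align}
together with (\ref{matter}), (\ref{motion}) and the data on $C$ for each shell
$\Sigma_j=\{x=\varphi_j\}$. We write the known hypersurfaces $N_-$ and $N_+$ as
$x=\varphi_0$ and $x=\varphi_{q+1}$, with slopes $c_0(y)$ and $c_{q+1}(y)$
on $C$.

\subsection{Solution of the reduced problem.}
\label{sec:red}

In this section we prove that the reduced problem has exactly one piecewise
analytic solution, whether or not (\ref{law}) holds. The problem resembles the
analytic Riemann problem for conservation laws solved by Harabetian \cite{H}.
We use weighted norms of the type of Nagumo and Walter \cite{W}. The main point
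is to choose complex domains for the sectors that fit together along the
shells.

\medskip\noindent\emph{The domains.}
Put $s_j=c_j(0)$, so that $-1=s_0<s_1<\dots<s_{q+1}=1$. In a model space with
coordinates $(T,X,Y)$, call the set $X=s_jT$ the $j$-th ray. Let $U=T-X$ and
$V=T+X$. Between the rays $j$ and $j+1$ we use
\[
\xi=\frac U{1-s_j},\qquad\zeta=\frac V{1+s_{j+1}},\qquad
\lambda=\frac{1+s_j}{1+s_{j+1}},\qquad\lambda'=\frac{1-s_{j+1}}{1-s_j}.
\]
The left ray is $(\xi,\zeta)=(T,\lambda T)$, the right ray is
$(\xi,\zeta)=(\lambda'T,T)$, and $0\le\lambda,\lambda'<1$. Let
$b=\min(1-\lambda,1-\lambda')$ and define a norm on $\mathbb C^2$ by
\[
|(\xi,\zeta)|_j=\max\bigl(|\xi|+b|\zeta-\lambda\xi|,\
|\zeta|+b|\xi-\lambda'\zeta|\bigr).
\]
By the choice of $b$ this norm equals $|T|$ on both complexified rays. For
complex arguments put
\[
d_j=1-|(\xi,\zeta)|_j-|Y|,\qquad d_*=1-|T|-|Y| .
\]
The domain for the sector is $\Omega_j=\{d_j>0\}\subset\mathbb C^D$. The domain
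for every ray is $\Omega_*=\{d_*>0\}\subset\mathbb C^{D-1}$. The functions
$d_j$ and $d_*$ are concave and Lipschitz.

On each of these domains we use three real Banach spaces of holomorphic
functions that are real for real arguments:
\[
\|f\|_0=\sup d^{1/2}|f|,\qquad
\|f\|_1=\sup|f|+\sum\|\p f\|_0,\qquad
\|f\|_2=\|f\|_1+\sum\|\p f\|_1 .
\]
The sums run over all first derivatives. We call the spaces $\B_0,\B_1,\B_2$,
and in $\B_2$ we require in addition that $f$ vanish at $T=X=0$. The space
$\B_1$ is a Banach algebra, and $\B_1\B_0\subset\B_0$. The Cauchy inequality in
a ball whose radius is a small multiple of $d$ gives
\begin{equation}\label{cauchy}
|\p f|\le{\rm const}\cdot\|f\|_0\,d^{-3/2}.
\end{equation}
Restriction from $\Omega_j$ to either bounding ray is bounded in all three
norms, since $d_j=d_*$ there. So are the maps taking $f(T,Y)$ on $\Omega_*$ to
$f(\xi,Y)$ or $f(\zeta,Y)$ on $\Omega_j$, since
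$|\xi|,|\zeta|\le|(\xi,\zeta)|_j$.

\medskip\noindent\emph{Integration gains a derivative.}
Consider the operators
\[
I_Lf=\int_{\lambda\xi}^{\zeta}f(\xi,\zeta',Y)\,d\zeta',\qquad
I_Rf=\int_{\lambda'\zeta}^{\xi}f(\xi',\zeta,Y)\,d\xi',\qquad
If=\int_0^Tf\,dT' .
\]
We claim that they are bounded from $\B_0$ to $\B_1$. For $I_L$, let
$d=d_j(\xi,\zeta,Y)$ and $L=|\zeta-\lambda\xi|$. At the other end of the
segment of integration, $d_j=1-|\xi|-|Y|\ge d+bL$. By concavity
$d_j\ge d+b\tau$ at distance $\tau$ from $(\xi,\zeta,Y)$. The segment therefore
lies in $\Omega_j$, and
\begin{equation}\label{int}
\int_0^L(d+b\tau)^{-1/2}d\tau\le\frac2b,\qquad
\int_0^L(d+b\tau)^{-3/2}d\tau\le\frac2b\,d^{-1/2}.
\end{equation}
The first inequality bounds $I_Lf$. A derivative of $I_Lf$ consists of
end-point values of $f$ and an integral of $\p f$, and is bounded by
(\ref{cauchy}) and the second inequality. The same proof works for $I_R$, and
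for $I$ with $b=1$. It follows also that $I$ is bounded from $\B_1$ to $\B_2$.

\medskip\noindent\emph{The linear problem.}
Let $\mathcal U$ be the space of families $u=(u_0,\dots,u_q)$ with
$u_j\in\B_2(\Omega_j)$ and $u_{j-1}=u_j$ on the $j$-th ray. For
$f_j\in\B_0(\Omega_j)$ and $r_j\in\B_1(\Omega_*)$ consider
\begin{equation}\label{linear}
\begin{gathered}
\p_U\p_Vu_j=f_j,\qquad [\p_Xu]=r_j\ \mbox{ on the rays }j=1,\dots,q,\\
\frac{du_0}{dT}=r_0\ \mbox{ along ray }0,\qquad
\frac{du_q}{dT}=r_{q+1}\ \mbox{ along ray }q+1 .
\end{gathered}
\end{equation}
Put $p_j=\p_Uu_j$ and $\hat p_j=\p_Vu_j$. Since $u$ vanishes at $T=X=0$, the
continuity of $u$ and the conditions on the rays are equivalent to
\[
p_0=\tfrac12r_0,\qquad [p]=-\tfrac12(1+s_j)r_j,\qquad
[\hat p]=\tfrac12(1-s_j)r_j,\qquad \hat p_q=\tfrac12r_{q+1}
\]
on the respective rays. Hence the $p_j$ are found from left to right and the
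$\hat p_j$ from right to left:
\begin{align*}
p_j&=(p_j|_{{\rm ray}\ j})(\xi,Y)+(1+s_{j+1})I_Lf_j,\\
\hat p_j&=(\hat p_j|_{{\rm ray}\ j+1})(\zeta,Y)+(1-s_j)I_Rf_j .
\end{align*}
They belong to $\B_1$ and satisfy $\p_Vp_j=\p_U\hat p_j$. Thus
\[
u_j=\int_0^1\bigl(Up_j(\tau\xi,\tau\zeta,Y)
+V\hat p_j(\tau\xi,\tau\zeta,Y)\bigr)\,d\tau .
\]
On this path $d_j=d+(1-\tau)|(\xi,\zeta)|_j$, while
$|U|,|V|\le2|(\xi,\zeta)|_j$. The estimates (\ref{cauchy}) and (\ref{int}) with
$b=1$ then bound $\p_Yu_j$ and $d^{1/2}\p_Y\p_Yu_j$. The remaining derivatives
are controlled by $p_j$ and $\hat p_j$. So (\ref{linear}) has a unique solution
in $\mathcal U$, and it depends boundedly on the data.

\medskip\noindent\emph{Straightening the shells.}
Given $\Phi_0,\dots,\Phi_{q+1}\in\B_2(\Omega_*)$, we need $\chi\in\mathcal U$
equal to $\Phi_j$ on the $j$-th ray. We take
$\chi_j=(If)(\xi,Y)+(I\hat f)(\zeta,Y)$, where
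\[
f(T,Y)+\lambda\hat f(\lambda T,Y)=\p_T\Phi_j,\qquad
\lambda'f(\lambda'T,Y)+\hat f(T,Y)=\p_T\Phi_{j+1}.
\]
The map $f\mapsto\lambda f(\lambda T,Y)$ has norm at most $\lambda<1$ in
$\B_1(\Omega_*)$, and likewise for $\lambda'$. So this system is solved by a
Neumann series, and $\chi$ is a bounded linear function of the $\Phi_j$. If
$\Phi_j=s_jT$ for all $j$, then $\chi=X$.

\medskip\noindent\emph{The nonlinear problem.}
Let $g_C(y)$ be the given matrix $g_{\mu\nu}$ on $C$. With a small parameter
$\e$ we substitute
\begin{equation}\label{scale}
t=\e^2T,\quad x=\e^2\chi,\quad y=\e Y,\quad
\varphi_j=\e^2\Phi_j,\quad g=g_C(\e Y)+\e^2u .
\end{equation}
The unknowns are $u\in\mathcal U$, $\Phi_j\in\B_2$ and $\psi_j\in\B_1$ for
$1\le j\le q$, componentwise. The functions $\Phi_0$ and $\Phi_{q+1}$ are known.
They are analytic in $\e$ and equal $-T$ and $T$ at $\e=0$. The derivatives
become $\p_t=\e^{-2}\tp_t$, $\p_x=\e^{-2}\tp_x$, $\p_y=\e^{-1}\tp_y$, where
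\[
\tp_x=(\p_X\chi)^{-1}\p_X,\qquad\tp_t=\p_T-(\p_T\chi)\tp_x,\qquad
\tp_y=\p_Y-(\p_Y\chi)\tp_x .
\]
For $\chi$ near $X$ these operators have coefficients in $\B_1$. They map
$\B_2$ to $\B_1$ and $\B_1$ to $\B_0$. Let $A,B$ run over $t,x$. Then
\[
\p_Ag=\tp_Au,\quad\p_yg=(\p_yg_C)(\e Y)+\e\tp_yu,\quad
\p_t\varphi=\p_T\Phi,\quad\p_y\varphi=\e\p_Y\Phi
\]
all belong to $\B_1$, and
\[
\e^2g^{\alpha\beta}\p_\alpha\p_\beta g=g^{AB}\tp_A\tp_Bu
+2\e g^{Ai}\tp_i\tp_Au+\e^2g^{ik}(\p_i\p_kg_C+\tp_i\tp_ku).
\]
Also $\e^2\p_t^2\varphi=\p_T^2\Phi$, whereas $\e^2\p_t\p_y\varphi$,
$\e^2\p_y\p_y\varphi$ and $\e^2\p_y\psi$ each retain a factor $\e$.

Use (\ref{motion}) to remove $\p_t^2\varphi$ from the term $\p h$ in
(\ref{matter}). Multiply the differential equations by $\e^2$ and integrate
those on the shells. The reduced problem becomes
\begin{equation}\label{scaled}
\begin{aligned}
&\Phi_j=Tc_j(\e Y)+\e I^2F_j^{(1)},\qquad
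\psi_j=\psi_j|_C(\e Y)+\e IF_j^{(2)},\\
&g^{AB}\tp_A\tp_Bu_j=\e F_j^{(3)},\qquad
[\tp_xu]=J_j(g,\p\varphi_j,\psi_j)\ \mbox{ on the inner rays},\\
&du/dT=r_\mp(\e^2T,\e Y)\ \mbox{ along the two outer rays}.
\end{aligned}
\end{equation}
Here $J_j=n_x\gamma$, with $\gamma$ given by (\ref{R2}), and $r_\mp$ are the
$t$-derivatives of $g_L$ and $g_R$ along $N_\mp$. Each $F$ is a sum of terms
that are analytic functions of quantities in $\B_1$, multiplied by at most one
quantity in $\B_0$. Thus $F\in\B_0$.

At $\e=0$ we get $\Phi_j=s_jT$, constant $\psi_j$, $\chi=X$, and the Minkowski
values of $g^{AB}$. What remains is (\ref{linear}) with $f_j=0$ and constant
$r_j$. Its unique solution $u^0$ is linear in each sector. At this point the
arguments of all the nonlinear functions are constants. Since $\B_1$ is a
Banach algebra, the system (\ref{scaled}) is analytic in $(\e,\Phi,\psi,u)$
near this point.

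The derivative of the system with respect to $(\Phi,\psi,u)$ at this point is
triangular. Its diagonal consists of two identity operators and, up to a
numerical factor, the operator (\ref{linear}). It is therefore invertible. By
the implicit function theorem, (\ref{scaled}) has a locally unique solution for
small $\e$. Fix a small $\e>0$. Since $\p_X\chi_j$ is close to $1$, the
substitution (\ref{scale}) is analytically invertible near the origin in each
sector. We obtain a piecewise analytic solution of the reduced problem.

Conversely, take any piecewise analytic solution and define $\Phi,\psi,\chi,u$
by (\ref{scale}). For small $\e$ they belong to our spaces and solve
(\ref{scaled}). As $\e\to0$ we have, in the respective norms, $\Phi_j\to s_jT$,
$\psi_j\to\psi_j(0)$ and $u_j\to T\p_tg_j(0)+X\p_xg_j(0)$. The limit solves the
system with $\e=0$, so $u\to u^0$. Local uniqueness in the implicit function
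theorem shows that this solution is the one already constructed.

\subsection{The conservation law is sufficient.}
\label{sec:suff}

Attach the solution of the reduced problem to the incoming configuration. The
resulting metric is continuous and piecewise analytic. By (\ref{ricci}) and
(\ref{R1}), in the future sectors
\begin{equation}\label{E}
G_{\mu\nu}+\Lambda_jg_{\mu\nu}=E_{\mu\nu}:=\nabla_{(\mu}H_{\nu)}
-\tfrac12g_{\mu\nu}\nabla\cdot H .
\end{equation}
As in the harmonic treatment of the characteristic problem \cite{Ren}, we have
to show that $H=0$. Below, $H$ refers to the future wedge, and $O(H)$ denotes
terms linear in the undifferentiated $H$ with analytic coefficients.

First, the Bianchi identity applied to (\ref{E}) gives in each sector
\begin{equation}\label{waveH}
\nabla^\mu\nabla_\mu H_\nu+R_\nu^\mu H_\mu=0 .
\end{equation}

Second, on $\Sigma_j$ the condition (\ref{R2}) gives $Z=0$ and $\G=\kappa S$.
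So $H$ is continuous there, and $[\p_\mu H_\nu]=n_\mu[\p_nH_\nu]$. The shell
equations and (\ref{GC}) give $[E_{\mu\nu}]n^\mu=0$, whereas (\ref{E}) gives
$[E_{\mu\nu}]n^\mu=\frac12[\p_nH_\nu]+O(H)$. Hence
\begin{equation}\label{jumpH}
[H]=0,\qquad[\p_nH]=O(H)\qquad\mbox{on }\Sigma_j .
\end{equation}

Third, on $N_\pm$ we have $Z=H+\kappa\varrho\ell$ by (\ref{outer}). Therefore
\begin{equation}\label{GH}
\G=\kappa\varrho\,\ell\otimes\ell+\G^H,\qquad
\G^H_{\mu\nu}=\ell_{(\mu}H_{\nu)}-\tfrac12g_{\mu\nu}\,\ell\cdot H .
\end{equation}
Insert this in (\ref{bianchi}) and use (\ref{divdust}) and (\ref{rho}). We get
$E_{\mu\nu}\ell^\mu+{\rm Div}_\nu\G^H=O(H)$. In the coordinates $(w,z^a)$ the
derivatives $\p_wH$ cancel in the first term, and
\begin{align*}
2E_{\mu\nu}\ell^\mu&=\ell^a\p_aH_\nu+\delta^a_\nu\ell^\mu\p_aH_\mu
-\ell_\nu g^{a\mu}\p_aH_\mu+O(H),\\
2\,{\rm Div}_\nu\G^H&=\ell^a\p_aH_\nu-\delta^a_\nu\ell^\mu\p_aH_\mu
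+\ell_\nu g^{a\mu}\p_aH_\mu+O(H).
\end{align*}
Adding them, we find a homogeneous equation along the generators,
\begin{equation}\label{transport}
\ell^a\p_aH_\nu=O(H)\qquad\mbox{on }N_\pm .
\end{equation}

Fourth, we compute $H$ on $C$. By (\ref{jumpH}) it is the same in all future
sectors. The identity (\ref{law}) holds for the metric we have constructed if
the momenta on $N_\pm$ are calculated from (\ref{GH}). At a point of $C$
normalize both covectors $\ell$ by $\ell(e_0)=1$. As vectors they are then
$-l_-$ and $-l_+$, and their sum is $-2e_0$. Since $\G^H$ is linear in $\ell$,
the two terms $\G^H_{\mu\nu}e_0^\mu$ add up to $H_\nu$. By (\ref{P}) they
contribute $-H_\nu/\kappa$ to the outgoing momentum. Thus
\begin{equation}\label{defect}
H_\nu|_C=\kappa\Bigl(\sum_{\rm out}P_\nu-\sum_{\rm in}P_\nu\Bigr),
\end{equation}
where now the outgoing momenta are those of the prescribed data. The violation
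of the harmonic condition on $C$ is exactly the defect of momentum.

Suppose that the data satisfy (\ref{law}). Then $H=0$ on $C$, and by
(\ref{transport}) also on $N_\pm$. Assume that $H$ does not vanish identically
in the wedge. Expand it in each sector in powers of $t$ and $x$. Let $k$ be the
lowest degree that occurs in any sector, and let $H^{(k)}$ be the part of that
degree. For fixed $y$, the lowest order of (\ref{waveH}) is
$g_C^{AB}\p_A\p_BH^{(k)}=0$. Because $N_\pm$ are light-like, this means
\[
(\p_t+c_{q+1}\p_x)(\p_t+c_0\p_x)H^{(k)}=0 .
\]
By (\ref{jumpH}), $H^{(k)}$ is $C^1$ across the inner lines $x=c_jt$. It
vanishes on the two outer lines. The function $(\p_t+c_0\p_x)H^{(k)}$ is
continuous, vanishes on the left line and is constant along
$\p_t+c_{q+1}\p_x$, so it is zero. Since $H^{(k)}$ vanishes on the right line,
it is zero too. This contradiction proves that $H=0$.

Now (\ref{E}) gives the vacuum equations, and (\ref{GH}) gives null dust of
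density $\varrho$ on $N_\pm$. We have obtained a continuation.

\medskip
It remains to prove uniqueness. Take any continuation, in its own coordinates.
The adapted coordinates of Section~\ref{sec:null} are $C^1$ functions outside
the future wedge. Let $f$ be one of them. Extend it to the wedge by solving
$\Box f=0$, with $f$ continuous across $N_\pm$ and $C^1$ across each
$\Sigma_j$. This linear problem is solved by the argument of
Section~\ref{sec:red}, with $g$ and $\varphi_j$ known and
$f=f|_C(\e Y)+\e^2u$. Its limit at $\e=0$ is again (\ref{linear}).

We check that the jump $J=[\p_wf]$ on $N_\pm$ vanishes. On $C$ the inner and
outer differentials of $f$ agree on the tangent spaces of $N_-$ and $N_+$.
These spaces together span all directions, so $J=0$ on $C$. Along $N_\pm$, in
the coordinates $(w,z^a)$,
\[
[\Box f]=2\ell^a\p_aJ-H^w_{\rm inner}J-Z^\alpha\p_\alpha f_{\rm outer}.
\]
By (\ref{outer}) the left side equals
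$-\kappa\varrho\ell^\alpha\p_\alpha f_{\rm outer}$. By (\ref{Znull}) and
(\ref{rho}) so does the last term. Hence $J$ obeys a homogeneous equation along
the generators, and $J=0$.

The extended functions are therefore admissible coordinates, and in them $H=0$
in the wedge. On $\Sigma_j$ we have $Z=0$, so $\G=\kappa S$ is equivalent to
(\ref{R2}). Equation (\ref{motion}) follows from (\ref{GC}), and (\ref{R3})
follows from continuity. So the continuation solves the reduced problem, whose
solution is unique. Together with Section~\ref{sec:law}, this proves our main
result.

\medskip\noindent\textbf{Theorem.} \emph{Let an incoming configuration and
analytic outgoing data be given, with the matter of the outgoing time-like
shells as in Section~\ref{sec:time}. A continuation exists near the origin if
and only if the conservation law (\ref{law}) holds on $C$ near the origin. Any
two continuations coincide near the origin after an admissible change of
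coordinates.}

\subsection{A formula for the emitted waves.}

The theorem imposes no condition on the stresses along $C$. We now show that
their imbalance is carried away by gravitational waves.

For a vector $k$ normal to $C$, let $s(k)$ be its shear, that is, the
trace-free part of $g(\nabla_ik,\p_j)$ on $C$. A hat will denote the trace-free
part of the restriction of a tensor to $C$. Since $\ell$ annihilates the
vectors tangent to $C$, at any interface
\[
[s(k)]=\tfrac12\,\ell(k)\,\hat\gamma,\qquad
\hat\G=-\tfrac12(\ell\cdot\ell)\,\hat\gamma .
\]
At an idle interface the shears are continuous. For a time-like shell
$n\cdot l_\mp=\mp e^{\pm\theta}$, so from left to right
\[
[s(l_\mp)]=\pm\kappa\,e^{\pm\theta}\hat S .
\]

On a light-like interface generated by $l_\pm$ the shear $s(l_\pm)$ is
continuous. Let $W_\pm$ be the jump of the other shear $s(l_\mp)$ from the past
side to the future side. It does not enter $\G$. It is the amplitude of the
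$\delta$-function in the transverse trace-free part of the Weyl tensor, that
is, of an impulsive gravitational wave \cite{BI}. The future side is on the
left for $l_+$ and on the right for $l_-$. So from left to right
$[s(l_\mp)]=\mp W_\pm$.

We once more compare the paths through the past and through the future, and
find that on $C$
\begin{equation}\label{waves}
W_\pm^{\rm out}-W_\pm^{\rm in}
=\kappa\Bigl(\sum_{\rm out}e^{\pm\theta}\hat S
-\sum_{\rm in}e^{\pm\theta}\hat S\Bigr).
\end{equation}
The sums run over the time-like shells.

For dust write $S=\sigma\,v\otimes v$ and $v=\Gamma m+v_\perp$, with $v_\perp$
tangent to $C$. If the particles have mass $M$ and momentum $p=Mv$, their
number per unit area of $C$ is $\nu=\sigma\Gamma/M$. Then
\[
e^{\pm\theta}\hat S=\nu\,
\frac{\widehat{p_\perp\otimes p_\perp}}{|p\cdot l_\pm|}.
\]
This is Weinberg's soft graviton factor \cite{We}, summed over a unit area. For
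crossing shells it gives the amplitude on $C$ exactly, in the full nonlinear
theory.

For the symmetric shells of \cite{N,LMW,BS} we have $\hat S=0$, which is why no
waves appear there. Without symmetry three cases are worth noting.

If the shells are transparent, each keeps its tangent plane and its state at
$C$. Then (\ref{law}) holds term by term. So for given vacua in the future
sectors the transparent crossing always exists and is unique, and it creates no
impulsive wave at $C$.

If vacuum walls collide, their total momentum is normal to $C$, and it
decomposes uniquely along $l_-$ and $l_+$. So for a given vacuum in the wedge
there is exactly one continuation in which the walls turn into two shells of
null dust. Again the right side of (\ref{waves}) is zero.

Finally, let dust shells merge into one. Their total momentum $P$ is time-like,
and the equation $P=\sigma\Gamma v$ determines $v$, $m$ and $\sigma$ of the new
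shell. So the merger always exists and is unique. For example, take two shells
with equal densities $\sigma$, rapidities $\pm\theta$ and tangential velocities
$\pm v_\perp$, and no incoming impulsive waves. The new shell is at rest in the
frame $e_0,e_1$, and its $\hat S$ is zero. Unless $v_\perp=0$, the spacetime
cannot consist of only three smooth regions separated by the three shells,
because both $N_-$ and $N_+$ carry a wave of amplitude
\begin{equation}
W_\pm=-16\pi G\,\sigma\cosh\theta\;\widehat{v_\perp\otimes v_\perp}.
\end{equation}

\end{document}
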